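\documentclass[12pt,a4paper]{amsart}

\usepackage[left=1in,top=1.25in,centering]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\Nef}{\operatorname{Nef}}

\begin{document}

\title[Automorphism groups of maximal dynamical rank]
{A short proof of the Dinh--Hu--Zhang theorem on automorphism groups of maximal dynamical rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider a group $G$ of automorphisms of an $n$-dimensional compact K\"ahler manifold $X$, $n\ge2$, whose null-entropy elements form a subgroup $N(G)$ with quotient $\bZ^{n-1}$. Dinh, Hu and Zhang proved that $N(G)$ is finite unless $X$ is a complex torus. We give a short proof of their theorem in its full form. The main observation is that a group acting unipotently on $H^2(X,\bR)$ fixes a nef class whose orbit under $\Aut(X)$ stays away from zero.
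\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a connected compact K\"ahler manifold of dimension $n\ge 2$. Its holomorphic automorphisms form a complex Lie group $\Aut(X)$, whose identity component $\Aut_0(X)$ acts trivially on cohomology. For $g\in\Aut(X)$, let $d_p(g)$ be the spectral radius of $g^*$ on $H^{p,p}(X,\bR)$. By Gromov \cite{Gromov03} and Yomdin \cite{Yomdin87}, the topological entropy of $g$ is $\max_p\log d_p(g)$. The sequence $d_p(g)$ is log-concave, so $g$ has null entropy as soon as $d_p(g)=1$ for one $p$ with $1\le p\le n-1$; see \cite{DS04, Dinh12}.

For $G\le\Aut(X)$, write $N(G)$ for the set of null-entropy elements of $G$. This set is stable under conjugation. If $G$ is solvable then, after passing to a subgroup of finite index, $N(G)$ is a group and $G/N(G)$ is free abelian of rank at most $n-1$. This is due to Dinh and Sibony \cite{DS04} in the commutative case and to Zhang \cite{Zhang09} in general. The rank is called the {\it dynamical rank} of $G$. Zhang asked whether $N(G)$ is finite when the rank is $n-1$ and $\Aut_0(X)$ is trivial \cite[Question 2.17]{Zhang09}, and he obtained an answer under minimality assumptions in \cite{Zhang14}. The question was settled by the following result.

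\begin{theorem}[{Dinh--Hu--Zhang \cite[Theorem 1.2]{DHZ15}}]\label{th_main}
Let $G\le\Aut(X)$. Suppose that $N(G)$ is a subgroup and that $G/N(G)\cong\bZ^{n-1}$. If $X$ is not a complex torus, then $N(G)$ is finite and $G$ has a finite-index subgroup isomorphic to $\bZ^{n-1}$.
\end{theorem}

The aim of this note is to give a simpler proof of this theorem and of its more precise form \cite[Theorem 4.1]{DHZ15}, which is Theorem \ref{th_full} below.

The only earlier proof known to us is the original one. It has two parts. The first shows that $N(G)$ acts on cohomology through a finite group. It constructs certain ``privileged'' rational subspaces of $H^2(X,\bR)$ by induction on a nilpotency class, runs the argument of \cite{DS04} on such a subspace, compares two ranks, and concludes with a generalized Fujiki--Lieberman theorem. The second part identifies the torus. It uses Fujiki's meromorphic quotients, Zhang's results on equivariant fibrations and on the Albanese map (which rest on Kawamata's characterization of tori), and a theorem of Fu and Zhang on almost homogeneous manifolds \cite{FZ13}.

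We keep this division, and also the plan of finding a nef and big class fixed by a finite-index subgroup of $N(G)$, but the steps just listed are replaced by two short statements, Proposition \ref{prop_key} and Lemma \ref{lem_diagonal}. Apart from textbook material and the facts on entropy recalled above, we quote only the Perron--Frobenius theorem for cones, the Hodge index theorem, the Demailly--P\u aun criterion for bigness, and the classical theorems of Fujiki and Lieberman. All four are also needed in \cite{DHZ15}, and each is stated where we use it. The arguments that we borrow from other papers, notably Zhang's quasi-nef sequences, are credited in the text and proved in full.

Section \ref{sec_cone} deals with unipotent groups. Section \ref{sec_eigen} constructs $n$ common nef eigenclasses with positive product. The theorem is deduced in Section \ref{sec_main}.

\par\vskip 1pc\noindent
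{\bf Idea of the proof.}
Up to finite index, $N(G)$ acts unipotently on $H^2(X,\bR)$. We take limits of rescaled iterates in the space of {\it operators} on $H^2(X,\bR)$, and obtain a non-zero integer matrix $\pi$ with $u^*\pi=\pi$ for all $u\in N(G)$. If $\omega$ is a K\"ahler class, then $P:=\pi(\omega)$ is nef and fixed by $N(G)$. No automorphism $g$ can make $P$ small, because the size of $g^*P$ controls the non-zero integer matrix $g^*\pi$.

A quasi-nef sequence gives characters $\chi_1,\dots,\chi_n$ of $G$ with sum zero. Since the rank is maximal, for each $i$ there is an element of $G$ at which all of them except $\chi_i$ are negative. This element does not contract $P$, and it follows that $\chi_i$ is the character of a nef class $L_i$. The sum of the $L_i$ is the required nef and big class.

The same classes show that an invariant effective cycle of $X\times X$ containing the diagonal has dimension $n$ or $2n$. Applied to orbit relations and to one divisor, this eliminates the linear part of $\Aut_0(X)$ and produces the torus.

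\section{A Lie--Kolchin type theorem with a lower bound}\label{sec_cone}

Fix a K\"ahler form $\omega$, and use the same letter for its class. Put $V:=H^{1,1}(X,\bR)$. The nef cone $\Nef(X)$ is the closure of the K\"ahler cone. It spans $V$, and $L\cdot\omega^{n-1}>0$ for every non-zero nef class $L$. In particular it is {\it salient}, that is, it contains no line. Here is the main result of this section.

\begin{proposition}\label{prop_key}
Let $U\le\Aut(X)$ act on $H^2(X,\bR)$ by unipotent operators. Then $U$ fixes a nef class $P$ such that $g^*P\cdot\omega^{n-1}\ge 1$ for all $g\in\Aut(X)$.
\end{proposition}

We regard elements $s$ of $\End(H^2(X,\bR))$ as matrices in a basis of $H^2(X,\bZ)/\text{torsion}$, and denote by $\|s\|$ the largest absolute value of an entry. The following estimate is standard; compare \cite{Dinh05}.

\begin{lemma}\label{lem_norm}
There is a constant $c>0$ such that every operator $s=g^*$, $g\in\Aut(X)$, satisfies
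\begin{equation}\label{eq_norm}
\|s\|\le c\; s(\omega)\cdot\omega^{n-1}.
\end{equation}
In particular, the spectral radius of $g^*$ on $H^2(X,\bR)$ is $d_1(g)$.
\end{lemma}

\begin{proof}
By Poincar\'e duality, the entries of $g^*$ are integrals $\int_X g^*\alpha\wedge\beta$, for finitely many fixed closed forms $\alpha$ of degree $2$ and $\beta$ of degree $2n-2$. The integrand is bounded pointwise by a fixed multiple of $|dg|^2\omega^n$, where $|dg|$ is the Hilbert--Schmidt norm. As $g$ is holomorphic, this last form is a fixed multiple of $g^*\omega\wedge\omega^{n-1}$. This proves \eqref{eq_norm}. For the second assertion, apply \eqref{eq_norm} to the powers of $g$ and note that its right-hand side involves only the action on $V$.
\end{proof}

The limit in the next proof is the one used in \cite[Lemma 3.4]{DHZ15}. The simplification comes from the cone to which we shall apply it.

\begin{lemma}\label{lem_fixed}
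Let $W$ be a finite-dimensional real vector space, and let $U\le\GL(W)$ be a group of unipotent operators preserving a closed cone $C$, not necessarily convex. For every non-zero $v\in C$, there is a non-zero $U$-fixed vector in $C$ of the form
$$(u_1-1)\cdots(u_r-1)v,\qquad r\ge0,\quad u_1,\dots,u_r\in U.$$
\end{lemma}

\begin{proof}
By Kolchin's theorem \cite[\S 17.5]{Humphreys}, the operators $u-1$ are strictly upper triangular in a common basis. Hence all such products vanish for $r\ge\dim W$. Among the products which are non-zero and lie in $C$, choose one, say $w$, with $r$ maximal. Given $u\in U$, let $l\ge0$ be the largest integer with $(u-1)^lw\ne0$. The binomial formula gives
$$(u-1)^lw=\lim_{m\to+\infty}\binom{m}{l}^{-1}u^mw\in C.$$
So $l=0$ by the maximality of $r$, which means that $uw=w$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{prop_key}}]
Let $S$ be the closure in $\End(H^2(X,\bR))$ of the cone
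$$\{t\,g^* : t\ge0,\ g\in\Aut(X)\}.$$
It is stable under left multiplication by every $g^*$. By homogeneity and continuity, each $s\in S$ satisfies \eqref{eq_norm} and sends $\omega$ to a nef class.

Left multiplication by $u^*$ is unipotent for $u\in U$. Apply Lemma \ref{lem_fixed} to this action, with $C=S$ and $v$ the identity matrix. We get a non-zero {\it integer} matrix $\pi\in S$ such that $u^*\pi=\pi$ for all $u\in U$. The class $P:=c\,\pi(\omega)$ is nef and fixed by $U$. For any $g\in\Aut(X)$, the matrix $g^*\pi$ is again a non-zero integer matrix in $S$, so \eqref{eq_norm} gives
\[ g^*P\cdot\omega^{n-1}\ge\|g^*\pi\|\ge1. \qedhere\]
\end{proof}

To pass from fixed vectors to eigenvectors, we use the Perron--Frobenius theorem for cones \cite{Birkhoff67}: {\it if a linear map preserves a non-zero salient closed convex cone, then this cone contains an eigenvector whose eigenvalue is the spectral radius of the map on the span of the cone.} The following consequence is a variant of \cite[Proposition 4.1]{DS04} and \cite[Theorem 1.1]{KOZ09}.

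\begin{lemma}\label{lem_eigen}
Let $\Gamma\le\GL(W)$ preserve a non-zero salient closed convex cone $C$. Let $U$ be a normal subgroup of $\Gamma$, consisting of unipotent operators, with $\Gamma/U$ abelian. Denote by $C^U$ the cone of $U$-fixed vectors in $C$. Then, for each $\gamma\in\Gamma$, there is a common eigenvector of $\Gamma$ in $C^U$ whose eigenvalue for $\gamma$ is the spectral radius $\rho$ of $\gamma$ on the span of $C^U$.
\end{lemma}

\begin{proof}
The cone $C^U$ is non-zero by Lemma \ref{lem_fixed}, and $\Gamma$ acts on it through the abelian group $\Gamma/U$. So the cone $\{v\in C^U:\gamma v=\rho v\}$ is $\Gamma$-stable, and it is non-zero by the Perron--Frobenius theorem. If some element of $\Gamma$ is not scalar on this cone, repeat the operation with that element. The dimension drops each time, so we reach a non-zero cone on which $\Gamma$ acts by scalars.
\end{proof}

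\section{Common nef eigenclasses}\label{sec_eigen}

This section is devoted to the following statement.

\begin{proposition}\label{prop_classes}
Let $G$ be as in Theorem \ref{th_main}. There are a finite-index subgroup $G_1\le G$, a homomorphism $\chi=(\chi_1,\dots,\chi_n):G_1\to\bR^n$ and nef classes $L_1,\dots,L_n$ such that:
\begin{itemize}
\item[(a)] the kernel of $\chi$ is $N(G_1)$, and its image is a lattice spanning the hyperplane $\Pi:=\{t_1+\dots+t_n=0\}$;
\item[(b)] $g^*L_i=e^{\chi_i(g)}L_i$ for all $g\in G_1$ and all $i$, and $L_1\cdots L_n>0$.
\end{itemize}
\end{proposition}

For $0\le k\le n$, let $R^k$ be the span of the products of $k$ classes of $V$, modulo the elements whose product with any $n-k$ classes of $V$ is zero. We identify $R^n$ with $\bR$. Suppose that $M\in R^k$ is a limit of products of K\"ahler classes. Then $M$ has non-negative product with any $n-k$ nef classes, and
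\begin{equation}\label{eq_pos}
M\ne0\quad\Longrightarrow\quad M\kappa_1\cdots\kappa_{n-k}>0\ \text{ for all K\"ahler classes }\kappa_i.
\end{equation}
Indeed, for any other K\"ahler classes $\kappa_i'$, the classes $t\kappa_i-\kappa_i'$ are nef for large $t$. So if one of the products in \eqref{eq_pos} vanishes, then all of them do, and $M=0$.

Following \cite[\S 2.2]{Zhang09}, a {\it quasi-nef sequence} consists of non-zero elements $M_k\in R^k$, $0\le k\le n$, such that
$$M_0=1\qquad\text{and}\qquad M_k\in\overline{M_{k-1}\cdot\Nef(X)}\quad\text{for }k\ge1.$$
By induction on $k$, the elements of the closed convex cone on the right are limits of products of K\"ahler classes. By \eqref{eq_pos}, this cone is non-zero and salient, and $M_n>0$.

The next lemma is essentially \cite[Lemma 2.3]{Zhang09}, which goes back to \cite[Corollaire 3.5]{DS04}; see also \cite[\S 3]{DLOZ22}. It rests on the Hodge index theorem \cite{Gromov90, DN06}: {\it if $\Omega$ is a product of $n-2$ K\"ahler classes, then the form $(x,y)\mapsto\Omega xy$ on $V$ has exactly one positive eigenvalue.}

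\begin{lemma}\label{lem_hodge}
Let $(M_k)$ be a quasi-nef sequence and $L$ a non-zero nef class. Then $M_{j-1}L$ is a positive multiple of $M_j$ for some $1\le j\le n$.
\end{lemma}

\begin{proof}
We have $M_0L\neq0$. Take the largest $j\le n$ with $M_{j-1}L\ne0$. If $j=n$, then $M_{j-1}L$ and $M_j$ are both positive numbers. So assume that $j<n$, whence $M_jL=0$. By \eqref{eq_pos}, the ratio
$$\frac{M_{j-1}L\,\kappa_1\cdots\kappa_{n-j}}{M_j\,\kappa_1\cdots\kappa_{n-j}}$$
is a positive function of the K\"ahler classes $\kappa_i$. We must show that it is constant. By symmetry, it suffices to show that it does not depend on $\kappa_1$.

Put $q(x,y):=M_{j-1}\,xy\,\kappa_2\cdots\kappa_{n-j}$. By the Hodge index theorem and continuity, $q$ has at most one positive eigenvalue. Write $M_j=\lim M_{j-1}a_m$ with $a_m$ nef. Since the subspace $M_{j-1}V$ is closed, we also have $M_j=M_{j-1}a$ for some $a\in V$. Then
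$$q(a,L)=0,\qquad q(L,L)\ge0,\qquad q(a,a)=\lim M_j\,a_m\,\kappa_2\cdots\kappa_{n-j}\ge0.$$
Thus $q$ is positive semi-definite on the span of $a$ and $L$. A non-degenerate form with at most one positive eigenvalue cannot be positive semi-definite on a plane. Hence $a$ and $L$ are proportional in $V/\ker q$, and our ratio $q(L,\kappa_1)/q(a,\kappa_1)$ is independent of $\kappa_1$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{prop_classes}}]
We begin with Minkowski's congruence trick. Let $G_1$ be the finite-index subgroup of those $g\in G$ whose action on $H^2(X,\bR)$ has the form $1+3b$ for an integer matrix $b$. We still have $G_1/N(G_1)\cong\bZ^{n-1}$. If $g\in G_1$ and $d_1(g)<2$, then the eigenvalues of $b$ have modulus less than $1$, by Lemma \ref{lem_norm}. The integer matrices $b^m$ then tend to $0$, so $b$ is nilpotent. Consequently, $N(G_1)$ acts unipotently on $H^2(X,\bR)$, and hence on each $R^k$, while $d_1(g)\ge2$ for all $g\in G_1\setminus N(G_1)$.

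(a) This step follows \cite[\S 2.7]{Zhang09}. Applying Lemma \ref{lem_eigen} successively to the cones $\overline{M_{k-1}\cdot\Nef(X)}$, we obtain a quasi-nef sequence of common eigenvectors of $G_1$ which are fixed by $N(G_1)$. Define $\chi$ by
$$g^*M_k=e^{\chi_1(g)+\dots+\chi_k(g)}M_k\qquad (g\in G_1,\ 1\le k\le n).$$
Then $\chi$ vanishes on $N(G_1)$. It takes values in $\Pi$, because $G_1$ acts trivially on $R^n$.

Let $g\in G_1\setminus N(G_1)$. By the Perron--Frobenius theorem, $g^*L=d_1(g)L$ for some non-zero nef class $L$. With $j$ as in Lemma \ref{lem_hodge}, we get $\chi_j(g)=\log d_1(g)\ge\log2$. So $\chi$ embeds $G_1/N(G_1)\cong\bZ^{n-1}$ as a discrete subgroup of $\Pi$. As $\dim\Pi=n-1$, this proves (a).

(b) Fix $i$. A spanning lattice meets every non-empty open cone, so there is a $g_i\in G_1$ with $\chi_j(g_i)<0$ for all $j\ne i$. Let $P$ be given by Proposition \ref{prop_key} for $U=N(G_1)$. The classes $(g_i^m)^*P$ do not tend to $0$. Hence $g_i^*$ has spectral radius at least $1$ on the span of $\Nef(X)^U$. By Lemma \ref{lem_eigen}, there is a common nef eigenclass $L_i$ of $G_1$ whose eigenvalue for $g_i^*$ is at least $1$.

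By Lemma \ref{lem_hodge}, we may rescale $L_i$ so that $M_{j-1}L_i=M_j$ for some $j$. Then $g^*L_i=e^{\chi_j(g)}L_i$ for all $g\in G_1$. In particular $\chi_j(g_i)\ge0$, which forces $j=i$. Thus $M_{i-1}L_i=M_i$ for every $i$, and $L_1\cdots L_n=M_n>0$.
\end{proof}

\section{The precise form of Theorem \ref{th_main} and its proof}\label{sec_main}

Theorem \ref{th_main} is contained in the second assertion below. We say that a group is {\it virtually $\bZ^r$} if it has a finite-index subgroup isomorphic to $\bZ^r$.

\begin{theorem}[{\cite[Theorem 4.1]{DHZ15}}]\label{th_full}
Let $G\le\Aut(X)$. Suppose that $N(G)$ is a subgroup and that $G/N(G)\cong\bZ^{n-1}$.
\begin{itemize}
\item[(1)] The group $N(G)$ acts on $H^*(X,\bC)$ through a finite group, and $N(G)\cap\Aut_0(X)=G\cap\Aut_0(X)$ has finite index in $N(G)$.
\item[(2)] Either $N(G)$ is finite and $G$ is virtually $\bZ^{n-1}$, or $X$ is a complex torus and $G\cap\Aut_0(X)$ is Zariski-dense in $\Aut_0(X)\cong X$.
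\item[(3)] The group $G/(G\cap\Aut_0(X))$ is virtually $\bZ^{n-1}$. So is the image of $G$ in $\GL(E)$, for every $G$-stable real or complex subspace $E\subseteq H^*(X,\bC)$ which contains $H^{p,p}(X,\bR)$ for some $1\le p\le n-1$.
\end{itemize}
\end{theorem}

We need two classical results.

\begin{theorem}[{Demailly--P\u aun \cite[Theorem 0.5]{DP04}}]\label{th_DP}
If $A$ is a nef class with $A^n>0$, then $A-\epsilon\omega$ is the class of a positive closed $(1,1)$-current for some $\epsilon>0$.
\end{theorem}

\begin{theorem}[{Fujiki \cite[Theorems 4.8 and 5.5]{Fujiki78}, Lieberman \cite[Proposition 2.2 and Theorem 3.12]{Lieberman78}}]\label{th_FL}
\leavevmode
\begin{itemize}
\item[(a)] The stabilizer in $\Aut(X)$ of a K\"ahler class contains $\Aut_0(X)$ with finite index.
\item[(b)] There is a connected closed subgroup $\Lin(X)\le\Aut_0(X)$, normal in $\Aut(X)$, such that $\Aut_0(X)/\Lin(X)$ is a compact complex torus. The group $\Lin(X)$ is linear algebraic, and its action extends to a meromorphic map $\overline{\Lin(X)}\times X\dashrightarrow X$, where $\overline{\Lin(X)}$ is a projective compactification.
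\end{itemize}
\end{theorem}

Take $G_1$, $\chi$ and the $L_i$ from Proposition \ref{prop_classes}, and set $A:=L_1+\dots+L_n$. This nef class is fixed by $N(G_1)$, and $A^n\ge L_1\cdots L_n>0$. After multiplying the $L_i$ by a large constant, Theorem \ref{th_DP} allows us to assume that
\begin{equation}\label{eq_big}
A-\omega\ \text{ is the class of a positive closed current } T.
\end{equation}

\begin{proof}[{\bf Proof of Theorem \ref{th_full} (1)}]
For $g\in N(G_1)$, the class $A-g^*\omega$ contains the positive current $g^*T$. So Lemma \ref{lem_norm} gives
$$\|g^*\|\le c\;g^*\omega\cdot\omega^{n-1}\le c\;A\cdot\omega^{n-1}.$$
A bounded set of integer matrices is finite. Hence $N(G_1)$, and therefore $N(G)$, acts on $H^2(X,\bR)$ through a finite group. The sum of the classes in the orbit of $\omega$ is then a K\"ahler class fixed by $N(G)$. Since $\Aut_0(X)$ acts trivially on cohomology, (1) follows from Theorem \ref{th_FL}~(a).
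\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th_full} (3)}]
Let $K$ be either $G\cap\Aut_0(X)$ or the kernel of the action of $G$ on $E$. Its elements satisfy $d_p=1$ for some $1\le p\le n-1$, so $G\cap\Aut_0(X)\le K\le N(G)$. By (1), the group $F:=N(G)/K$ is finite. Moreover $Q:=G/K$ satisfies $Q/F\cong\bZ^{n-1}$.

Any such group $Q$ is virtually $\bZ^{n-1}$. Indeed, $Q$ is finitely generated, and each conjugacy class lies in a coset of $F$, so is finite. The centre of $Q$ is the intersection of the centralizers of finitely many generators, and thus has finite index. It is therefore a finitely generated abelian group of rank $n-1$.
\end{proof}

For (2) we need two lemmas. They hold for every group $G$ satisfying the hypothesis of Theorem \ref{th_full}. We let $G$ act diagonally on $X\times X$.

\begin{lemma}\label{lem_diagonal}
Let $Z$ be an effective analytic cycle of pure dimension $d$ in $X\times X$ whose support contains the diagonal. If the cohomology class of $Z$ has a finite $G$-orbit, then $d=n$ or $d=2n$.
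\end{lemma}

\begin{proof}
Let $p_1,p_2$ be the two projections, and put $\alpha:=p_1^*A+p_2^*A$ and $\eta:=p_1^*\omega+p_2^*\omega$. Let $Z_0$ be a component of $Z$ containing the diagonal. By \eqref{eq_big}, the class $\alpha-\eta$ contains the current $p_1^*T+p_2^*T$. Near the diagonal, its local potentials have the form $\varphi(x)+\varphi(y)$ with $\varphi$ a local potential of $T$, so they are finite at some point of $Z_0$. The current therefore pulls back to a positive closed current on a desingularization of $Z_0$. As $\alpha$ and $\eta$ are nef, it follows that
$$(\alpha^d-\eta^d)\cdot Z_0=\sum_{k=0}^{d-1}(\alpha-\eta)\,\alpha^k\eta^{d-1-k}\cdot Z_0\ge0.$$
Hence $\alpha^d\cdot Z\ge\alpha^d\cdot Z_0\ge\eta^d\cdot Z_0>0$.

Expanding $\alpha^d$, we find a monomial of degree $d$ in the classes $p_1^*L_i$, $p_2^*L_i$ whose intersection number with $Z$ is non-zero. Let $m_i$ be the number of its factors with index $i$. If $g\in G_1$ fixes the class of $Z$, the invariance of this intersection number gives $\sum m_i\chi_i(g)=0$. Such elements $g$ form a finite-index subgroup of $G_1$, so their images under $\chi$ span $\Pi$. Thus $m_1=\dots=m_n$, and $n$ divides $d$. Finally, $n\le d\le 2n$.
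\end{proof}

The open orbit in the next lemma is obtained in \cite[Lemma 2.14]{Zhang09} by means of meromorphic quotients and equivariant resolutions. Here it comes directly from Lemma \ref{lem_diagonal}.

\begin{lemma}\label{lem_orbit}
Let $H\le\Aut_0(X)$ be a non-trivial connected commutative subgroup normalized by $G$. Assume that $H$ is either a compact complex torus or an algebraic subgroup of $\Lin(X)$. Then $H$ acts simply transitively on a $G$-invariant dense Zariski open set $O\subseteq X$.
\end{lemma}

\begin{proof}
Consider the map $H\times X\to X\times X$, $(h,x)\mapsto(x,hx)$. Either $H$ is compact, or this map extends meromorphically to $\overline H\times X$ by Theorem \ref{th_FL}~(b). By Remmert's proper mapping theorem, the closure $Z$ of its image is an irreducible analytic set, whose dimension is the generic rank of the map. The set $Z$ is $G$-invariant and strictly contains the diagonal. So $\dim Z=2n$ by Lemma \ref{lem_diagonal}, and some $H$-orbit has dimension $n$.

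Let $O$ be the set of points at which the vector fields of $H$ span the tangent space. It is $G$-invariant, Zariski open and non-empty, hence connected. Being a union of open orbits, it is a single orbit. Since $H$ is commutative, an element of $H$ which fixes one point of $O$ fixes all of $O$, and so is the identity.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th_full} (2)}]
We first show that $\Lin(X)$ is trivial. The passage to a commutative subgroup is taken from the proof of \cite[Theorem 1.2]{Zhang09}, and the boundary of an affine open orbit is also exploited in \cite{FZ13}.

Suppose that $\Lin(X)$ is non-trivial. Let $B$ be a Borel subgroup of $\Lin(X)$, that is, a maximal connected solvable subgroup; it is non-trivial too. Let $G'$ be the normalizer of $B$ in $G\cdot\Lin(X)$. Since all Borel subgroups are conjugate in $\Lin(X)$ \cite[\S 21.3]{Humphreys}, we have $G'\cdot\Lin(X)=G\cdot\Lin(X)$. So $G'$ and $G$ induce the same group on cohomology, and $G'$ also satisfies the hypothesis of the theorem.

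The last non-trivial term $H$ of the derived series of $B$ is a connected commutative algebraic group normalized by $G'$. Let $O$ be the $G'$-invariant open set given by Lemma \ref{lem_orbit}. An orbit map $H\to O$ is biholomorphic and extends meromorphically to $\overline H$, so it defines a bimeromorphic map $\overline H\dashrightarrow X$. A non-constant regular function on the affine variety $H$ thus gives a non-constant meromorphic function $f$ on $X$ which is holomorphic on $O$.

The divisor of zeros $Z$ of the function $f(x)-f(y)$ on $X\times X$ contains the diagonal. It is cohomologous to the divisor of poles, which is supported outside $O\times O$. The complement of $O\times O$ has finitely many irreducible components, and $G'$ permutes them. So the class of $Z$ has a finite $G'$-orbit. As $n<2n-1=\dim Z<2n$, this contradicts Lemma \ref{lem_diagonal}. Hence $\Lin(X)$ is trivial and $\Aut_0(X)$ is a compact complex torus.

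If $N(G)$ is finite, then $G$ is virtually $\bZ^{n-1}$, by the last paragraph of the proof of (3). Otherwise $G\cap\Aut_0(X)$ is infinite, by (1). The identity component $H$ of its Zariski closure in $\Aut_0(X)$ is then a non-trivial compact complex torus normalized by $G$. The dense orbit given by Lemma \ref{lem_orbit} is compact, so it equals $X$. Therefore $X\cong H$ is a complex torus and $H$ is its full group of translations. This means that $H=\Aut_0(X)$, which completes the proof.
\end{proof}

\end{document}
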